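\documentclass[aps,prl,floatfix,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Soft-quark resummation for $W$ and $Z$ production at large $p_T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Threshold resummation for $W$ and $Z$ bosons at high transverse momentum is extended to the gluon-gluon and quark-quark channels. These have no Born term and enter at next-to-leading power in the mass of the recoiling jet. The leading and next-to-leading towers of logarithms are obtained to all orders in the $\overline{\rm MS}$ scheme, with full dependence on color and on the boson mass. The result involves a soft scale and a Sudakov factor which depend on the presence of a third colored parton, the latter being governed by the total color of the jet. Explicit NNLO and N$^3$LO terms are given. For two colored partons, the calculation reproduces known N$^3$LO and all-order coefficients.
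\end{abstract}
\maketitle

The transverse-momentum spectra of $W$ and $Z$ bosons are among the most precisely measured hard-scattering observables. Their QCD corrections are known analytically at next-to-leading order (NLO) \cite{NLO} and numerically at NNLO \cite{NNLO}. Information about higher orders comes from the partonic threshold, where the invariant mass $m_X$ of the recoiling partons is small. The logarithms of $m_X$ were treated at next-to-leading logarithmic (NLL) accuracy in \cite{KD}. Using Soft-Collinear Effective Theory (SCET) \cite{SCET} and the factorization theorem of \cite{BS}, Becher, Lorentzen and Schwartz reached NNLL \cite{BLS}. This was later raised to N$^3$LL \cite{BBLM}, and the jet functions \cite{jet3}, the soft function \cite{soft3} and the amplitudes \cite{hard3} have since been computed to three loops.

All of this work concerns the leading power in $m_X^2$, which is generated by the Compton and annihilation channels.\footnote{The loop-induced process $gg\to Zg$ also contributes at leading power. It is covered by the standard formalism and should be added to our result. Its interference with the terms studied here is beyond our accuracy.} The $gg$ and $qq$ channels are suppressed by one power of $m_X^2$, but have large luminosities at the LHC. At this power, the leading logarithms for a vector boson and a jet are understood at NLO \cite{vB,PS}. All-order results for power-suppressed channels are available for processes with two colored hard partons. The leading logarithms have been resummed for deep-inelastic scattering (DIS), Drell-Yan and Higgs production, and thrust \cite{Vogt,Moult,BenekeDIS,vBVW,thrust,BSS}, and for DIS three towers of logarithms were inferred in \cite{ASV}. We are not aware of a published all-order result for the $p_T$ spectrum.

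In this paper, we resum the two highest towers in every channel which opens up at NLO. These are $I=gg$, $qq$, $qq'$, their charge conjugates, and those pairs $q\bar q'$ which cannot annihilate into the boson $V$. The result is Eq.~(\ref{result}). We use the idea of endpoint refactorization, developed in \cite{BenekeDIS,LMNW,thrust}. For three colored partons the refactorization formula needs an additional factor, which we derive. We then carry out the endpoint integral and the $\overline{\rm MS}$ subtraction including the running coupling and all single logarithms.

Let $p_1$ and $p_2$ be the incoming parton momenta, $q$ the boson momentum, and $p_J$ the recoil momentum at threshold. We define $s_i=2p_i\cdot p_J$, so that $p_T^2=s_1s_2/\hat s$, and treat $M_V$ as a hard scale. Both the renormalization and the factorization scale are set to $\mu=p_T$, and
\begin{equation}
\hat\sigma_I=q^0\frac{\rd\hat\sigma_I}{\rd^3q}\,,\quad a_s=\frac{\alpha_s(\mu)}{4\pi}\,,\quad L=\ln\frac{p_T^2}{m_X^2}\,.
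\end{equation}
We want the terms $a_s^nL^{2n-1}$ and $a_s^nL^{2n-2}$ relative to Born order. We therefore count $a_sL^2\sim1$ and drop corrections of relative size $1/L^2$.

As at leading power, it is convenient to take a Laplace transform with weight $\exp[-m_X^2/(e^{\gamma_E}\mu_j^2)]$. It maps $(m_X^2)^\eta$ to $e^{\gamma_E}(\mu_j^2)^{1+\eta}[1+O(\eta^2)]$. At our accuracy it is thus inverted by removing a factor $e^{\gamma_E}\mu_j^2$ and setting $\mu_j=m_X$. The transformed parton distribution functions (PDFs) obey
\begin{equation}\label{pdf}
\frac{\rd\ln\tilde f_i}{\rd\ln\mu^2}=a_s\,(B_i-4C_iL_i)\,,\qquad L_i=\ln\frac{s_i}{\mu_j^2}\,,
\end{equation}
where $C_i$ is the Casimir invariant of parton $i$, $B_q=3C_F$ and $B_g=\beta_0=\frac{11}{3}C_A-\frac23n_f$.

In a channel without Born term, the boson can be produced in two ways, each of which costs one power of $m_X$ in the amplitude \cite{thrust,DYqg,BSS}. Either the hard vertex emits two collinear partons into the jet, or an incoming parton changes its type by emitting a soft quark or antiquark. The two mechanisms differ in soft fermion number and do not interfere. All other radiation couples as it does at leading power, so that
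\begin{multline}\label{fact}
\tilde\sigma_I=\sum_R{\cal M}_R{\cal M}_R^*\otimes J_R\,S_R\\
+J_q\sum_{i,i'=1}^2{\cal M}_i{\cal M}_{i'}^*\,D_iD_{i'}^*\otimes S_{ii'}\,.
\end{multline}
In the first term, the hard amplitude ${\cal M}_R$ creates two partons with momentum fractions $z$ and $1-z$ and total color $R$. Their jet function is $J_R$, and $S_R$ is the soft function of \cite{BS} with the outgoing Wilson line in the representation $R$.

In the second term, parton $i$ emits a soft quark of momentum $k$ and turns into a parton $c$. This parton initiates the Compton process, with amplitude ${\cal M}_i$ and the usual quark jet function $J_q$. The conversion is described by the collinear function $D_i$ \cite{BenekeDIS,thrust}, in which we include the coupling $g_s$. It depends on $2p_i\cdot k\equiv zs_i$. For $k\parallel p_J$ the two definitions of $z$ agree. The soft function $S_{ii'}$ has a quark field on Wilson line $i$ in the amplitude and on line $i'$ in its conjugate. We will need the combinations
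\begin{equation}
\begin{aligned}
\Delta&=C_c-C_i\,,&\rho_R&=\Delta+C_R-C_F\,,\\
b&=B_c-B_i\,,&v_i&=b-4\Delta\ln(s_i/p_T^2)\,.
\end{aligned}
\end{equation}
We also set $\kappa=T_F$, $\theta=0$ for $I=gg$, and $\kappa=C_F$, $\theta=1$ for the quark channels.

Consider first the soft-quark term at tree level. For a quark of given helicity, line $i$ contributes ${\cal M}_i/\langle ki\rangle$ times a color generator and a constant. We choose spinors $|J\rangle=(0,1)$, $|i\rangle=\sqrt{s_i}\,(1,\zeta_i)$ and $|k\rangle=m_X(1,\zeta)$. Then $|\zeta_1-\zeta_2|=1/p_T$ and $z=m_X^2|\zeta-\zeta_i|^2$, and the phase space at fixed $m_X$ is proportional to $m_X^2\rd^2\zeta$. The cross section becomes
\begin{multline}\label{tree}
a_s\int\frac{\rd^2\zeta}{\pi}\left|\frac{A_1}{\zeta-\zeta_1}+\frac{A_2}{\zeta-\zeta_2}\right|^2\\
=a_s\int\frac{\rd z}{z}\Big[w_1+w_2+2\,{\rm Re}\,A_1^\dagger A_2\;\Theta(z-z_0)\Big]\,.
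\end{multline}
Here $z_0=e^{-L}$, and the $A_i$ are constant vectors in color and helicity space with $|A_i|^2=w_i$. The step function results from the azimuthal average around $\zeta_1$. The two beams thus radiate independently in the \emph{beam range} $z<z_0$ and coherently in the \emph{jet range} $z>z_0$. No constant is left over at the boundary.

The collinear limit fixes the normalization to be $w_i=2\kappa\,\hat\sigma^B_i/s_i$, where $\hat\sigma_i^B\,\delta(m_X^2)$ is the Born cross section after the replacement $i\to c$. Explicitly,
\begin{equation}\label{weights}
w_i=2\kappa\,{\cal N}_i\,\frac{(\hat s-M_V^2)^2+(s_g+M_V^2)^2}{\hat s\,s_g\,s_i}\,.
\end{equation}
The invariant $s_g$ is that of the gluon entering the Compton process. It equals $s_i$ in the quark channels and $s_{3-i}$ for $gg$. The factor ${\cal N}_i$ contains the flux and couplings of $\hat\sigma^B_i$, summed over the allowed flavors of quarks and antiquarks.

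The two emitters interfere only if the incoming partons are of the same type and helicity. With all momenta outgoing, the corresponding amplitudes \cite{BGK} are
\begin{equation}
\begin{aligned}
gg:&\quad\frac{(t^{a_1}t^{a_2})_{kJ}}{\langle k1\rangle\langle12\rangle\langle2J\rangle}+(1\leftrightarrow2)\,,\\
qq:&\quad\frac{t^a_{k1}\,t^a_{J2}}{\langle k1\rangle[J1][12]}-(1\leftrightarrow2)\,,
\end{aligned}
\end{equation}
times a common factor whose square gives the $(\hat s-M_V^2)^2$ term of (\ref{weights}). For $k\parallel p_J$, the ratio of the second kinematic factor to the first is $-1$ for $gg$ and $s_1/s_2$ for $qq$. Projecting the pair $(k,J)$ onto total color $R$ then gives $A_i^\dagger P_RA_i=c_Rw_i$ and $A_1^\dagger P_RA_2=c_R'w_0$, with
\begin{equation}
w_0=2\kappa\,{\cal N}_1\,\frac{(\hat s-M_V^2)^2}{\hat s\,s_1s_2}
\end{equation}
and the color weights of Table~\ref{color}.

\begin{table}[t]
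\renewcommand{\arraystretch}{1.5}
\begin{tabular}{ccccc}
$I$&$R$&$C_R$&$c_R$&$c_R'$\\\hline
$gg$&${\bf1}$&$0$&$\frac1{N_c^2-1}$&$-\frac1{N_c^2-1}$\\
&${\bf8}$&$N_c$&$\frac{N_c^2-2}{N_c^2-1}$&$\frac2{N_c^2-1}$\\\hline
$qq'$&$\bar{\bf3}$&$\frac{(N_c+1)(N_c-2)}{N_c}$&$\frac{N_c+1}{2N_c}$&$-\frac{N_c+1}{2N_c}\,\delta_{qq'}$\\
&${\bf6}$&$\frac{(N_c-1)(N_c+2)}{N_c}$&$\frac{N_c-1}{2N_c}$&$\frac{N_c-1}{2N_c}\,\delta_{qq'}$\\\hline
$q\bar q'$&${\bf1}$&$0$&$\frac{N_c^2-1}{N_c^2}$&$0$\\
&${\bf8}$&$N_c$&$\frac1{N_c^2}$&$0$
\end{tabular}
\caption{Color representations of the jet and their weights.\label{color}}
\end{table}

Since $\ln z$ covers a range of order $L$, the integrand is needed with its single logarithms only for $z\ll z_0$ and $z_0\ll z\ll1$. Near $z=z_0$ and $z=1$, the double logarithms suffice. In the interior of the jet range, the two terms of (\ref{fact}) describe the same configuration, which must be counted once \cite{thrust}.

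In both ranges $S_{ii'}$ factorizes further. A soft gluon of momentum $l$ is sensitive to three conditions: $2p_i\cdot l\sim zs_i$, $2p_J\cdot l\sim\mu_j^2$, and an emission angle of order one. An integral has a scale only if two of them hold at once. The possible scales are therefore
\begin{equation}\label{scales}
\mu_k^2=z\mu_j^2\,,\qquad\mu_z^2=z^2p_T^2\,,\qquad\mu_s^2=\mu_j^4/p_T^2\,.
\end{equation}
The first belongs to collinear-soft modes \cite{BTWZ} with the scaling of the quark itself. The last is the usual soft scale. Gluons at the scale $\mu_z$ are unconstrained in the beam range and cancel by unitarity. In the jet range they are too energetic to be emitted and give a virtual matching coefficient $K_R$. Wide-angle gluons at the scale $\mu_s$ see only the total charge in each direction. The integrands are thus
\begin{equation}\label{refact}
\begin{aligned}
\text{beam:}&\quad|{\cal M}_i|^2\,J_q\,S_C\;|D_i|^2\,{\cal S}\,,\\
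\text{jet:}&\quad{\cal M}_i{\cal M}_{i'}^*\,J_q\,S_R\;D_iD_{i'}^*\,{\cal S}_R\,|K_R|^2\,,
\end{aligned}
\end{equation}
where $S_C$ is the leading-power soft function of the Compton channel, and ${\cal S}$ and ${\cal S}_R$ are collinear-soft quark functions. The coefficient $K_R$ is absent in DIS.

The missing anomalous dimensions follow from the one-loop correction to the soft-quark current. Inside a loop, $D_i$ depends on the momentum $k'$ leaving line $i$, so the products in (\ref{refact}) are really convolutions. To keep track of this, we insert a factor $(p_i\cdot k'/p_i\cdot k)^\eta$. All graphs are scaleless except for gluon exchange between the quark and a line $j\neq i$. The numerator of this graph, $\bar u(k)\slashed p_j\slashed k'$, acts on a spinor annihilated by $\slashed p_i$. After combining the quark and gluon propagators with a Feynman parameter $x$, we can therefore replace $\slashed k'$ by $(1-x)\slashed k$, which restores the tree-level spin structure. The two Wilson-line parameter integrals leave
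\begin{equation*}
\frac{\Gamma(-\ep)\Gamma(1+\ep)\Gamma(1-\eta+\ep)}{\Gamma(1-\eta)}\int_0^1\!\rd x\,x^{-1-\ep}(1-x)^{\eta-\ep}
\end{equation*}
in $d=4-2\ep$. The normalization is fixed by the soft singularity of the $(j,k)$ dipole. Up to phases, the relative correction is
\begin{equation}\label{current}
2a_s\sum_{j\neq i}\T_j\cdot\T_k\left(\frac{\mu^2s_{ij}}{s_{ik}s_{jk}}\right)^{\!\ep}\left[\frac1{\ep^2}+\frac{H_\eta+H_{-\eta}}{\ep}+\dots\right],
\end{equation}
where $s_{ij}=2p_i\cdot p_j$ and $H_\eta$ is the harmonic number. This has the same form as the soft-gluon current \cite{CG}, and the $\eta$ dependence is the kernel familiar from two-parton processes \cite{LN,BJSW}.

Renormalization-group (RG) evolution generates powers with $\eta=O(a_sL)$. Since $H_\eta+H_{-\eta}=O(\eta^2)$, the convolutions reduce to products at our accuracy. The phases are also $O(a_sL)$ and cancel against the conjugate amplitude at first order. Each factor $Y$ in (\ref{refact}) with natural scale $\mu_Y$ then obeys
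\begin{equation}\label{rge}
\frac{\rd\ln Y}{\rd\ln\mu^2}=a_s\left[\Gamma_Y\ln\frac{\mu^2}{\mu_Y^2}+\gamma_Y\right].
\end{equation}
The coefficients are listed in Table~\ref{anom}. Those of $J_q$ and $S_C$ are taken from \cite{BS}. The one-loop soft function is proportional to $\T_1\cdot\T_2$, which also gives the entry for $S_R$.

To find the others, we use the fact that ${\cal M}_i$ and the full four-parton amplitude have the anomalous dimension \cite{dipole}
\begin{equation}\label{dip}
a_s\bigg[4\sum_{j<l}\T_j\cdot\T_l\,\ln\frac{\mu^2}{s_{jl}}-\sum_jB_j\bigg]
\end{equation}
with respect to $\ln\mu$, again up to phases. Taking the difference of the two and subtracting the soft part (\ref{current}), we are left with the anomalous dimension of $D_i$. With $\T_c=\T_i+\T_k$, it equals $a_s[4\Delta\ln(\mu^2/s_{ik})+b-3C_F]$.

In the jet range, the term of (\ref{current}) in which $j$ is the other beam has the scale $\mu_z$ and defines $K_R$. By color conservation, its color factor is
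\begin{equation}
\T_j\cdot\T_k=-C_F-\T_i\cdot\T_k-\T_J\cdot\T_k=-\rho_R/2\,.
\end{equation}
Different representations do not mix, because for $k\parallel p_J$ the expression (\ref{dip}) depends on color only through $C_R$.

Finally, (\ref{refact}) times the PDFs is RG invariant at fixed $z$, since mixing between parton types arises only from $z\to0$. Together with (\ref{pdf}), this determines the last two rows of the table. It also provides a check, because ${\cal S}_R$ can depend only on $\mu_k$. The terms from $K_R$ and $S_R$, which were computed independently, do combine in this way: they have the same coefficient $-2\rho_R$, and $\mu_z\mu_s=\mu_k^2$.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
$Y$&$\mu_Y^2$&$\Gamma_Y$&$\gamma_Y$\\\hline
$J_q$&$\mu_j^2$&$4C_F$&$3C_F$\\
$S_C$&$\mu_s^2$&$2C_A$&$0$\\
$S_R$&$\mu_s^2$&$2C_A-2\rho_R$&$0$\\
$|D_i|^2$&$zs_i$&$4\Delta$&$b-3C_F$\\
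$|K_R|^2$&$\mu_z^2$&$-2\rho_R$&$0$\\
${\cal S}$&$\mu_k^2$&$-4\Delta$&$3C_F$\\
${\cal S}_R$&$\mu_k^2$&$-4\Delta+4\rho_R$&$3C_F$
\end{tabular}
\caption{Natural scales and anomalous dimensions, see (\ref{rge}).\label{anom}}
\end{table}

We can now perform the resummation. The hard amplitudes contain no large logarithms at $\mu=p_T$. Every other factor equals its tree-level value at $\mu_Y$ times $\exp[\Gamma_YG(\ell_Y)+\gamma_Ya_s\ell_Y]$, where $\ell_Y=\ln(\mu^2/\mu_Y^2)$ and
\begin{equation}
G(\ell)=\tfrac12a_s\ell^2+\tfrac16\beta_0a_s^2\ell^3\,.
\end{equation}
The product $J_qS_C$ gives the Compton Sudakov factor $e^E$, with
\begin{equation}
E=4C_FG(L)+2C_AG(2L)+3C_Fa_sL\,.
\end{equation}
Writing $z=e^{-\ell}$, the beam integrand is $w_ie^EF_i\,\rd z/z$, where
\begin{multline}\label{F}
F_i=a_s\exp\big\{-4\Delta\,[G(L+\ell)-G(\ell)]\\
+a_s\,[3C_FL+(\beta_0+v_i)\ell\,]\big\}\,.
\end{multline}
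In the jet range $F_i$ is multiplied by
\begin{equation}\label{gauss}
\exp\big\{-2\rho_R\,[G(2\ell)+G(2L)-2G(L+\ell)]\big\}\,.
\end{equation}
The interference term involves $\sqrt{F_1F_2}$, which equals $(F_1+F_2)/2$ at our accuracy.

At fixed coupling, (\ref{gauss}) is the Gaussian $\exp[-2a_s\rho_R\ln^2(z/z_0)]$. It can be understood from color coherence. Consider a gluon with energy fraction $\xi<z$ at an angle $\vartheta<1$ to the jet. It is vetoed if $\xi\vartheta^2>z_0$, in which case it lies at a larger angle than the quark and sees the charge $C_R$. The beam formula would assign it the charge $C_F-\Delta=C_R-\rho_R$. Integrating the difference $4a_s\rho_R\,\rd\ln\xi\,\rd\ln\vartheta^2$ over the vetoed triangle reproduces the exponent.

With $\ell=xL$, the integral of (\ref{F}) times (\ref{gauss}) over the jet range is
\begin{multline}\label{J}
{\cal J}_R(v)=a_sL\int_0^1\!\rd x\;e^{-2a_sL^2[\Delta(1+2x)+\rho_R(1-x)^2]}\\
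\times\Big\{1+a_sL\,[3C_F+(\beta_0+v)x]-\tfrac23\beta_0a_s^2L^3\\
\times\big[\Delta(1+3x+3x^2)+3\rho_R(1-x)^2(1+x)\big]\Big\}\,.
\end{multline}
At the lower boundary the scales (\ref{scales}) coincide. The double logarithms there form a common factor multiplying (\ref{tree}), so the sharp cut at $z_0$ needs no correction. At the upper boundary we must add the convergent remainder
\begin{multline}\label{r}
r_R=\lim_{z_c\to0}\bigg\{\int_{z_c}^{1-z_c}\!\rd z\,W_R(z)\\
+\big[c_R(w_1+w_2)+2c_R'w_0\big]\ln z_c\bigg\}\,.
\end{multline}
Here $a_sW_R(z)\,\rd z$ is the tree-level cross section for $V$ and two partons of total color $R$ at $m_X=0$, summed over flavors. It follows from the amplitudes in \cite{BGK}. The double logarithms multiplying $r_R$ come from $S_R$ and from $J_R$, which has $\Gamma=4C_R$. They coincide with those of the jet integrand at $z=1$.

The beam range extends to $z=0$, where it contains the collinear singularity. As in the leading-logarithmic analyses \cite{BenekeDIS,BSS}, it must be integrated in $d$ dimensions. We count $\ep\sim1/L$. The RG equations keep their form, with $\rd a_s/\rd\ln\mu^2=-\ep a_s-\beta_0a_s^2$, and the tree-level spin sum supplies a factor $1-\theta\ep$. We evolve ${\cal S}$ to the scale of $D_i$ and then evolve the product to $\mu$. In terms of $\bar a=a_s(\mu_k)$ and $\gamma=b-4\Delta L_i$, this gives
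\begin{equation}
F_i=(1-\theta\ep)\,\bar a\,e^{\cal E}\,U\,,\quad U=\left(\frac{\ep+\beta_0\bar a}{\ep+\beta_0a_s}\right)^{\gamma/\beta_0}.
\end{equation}
With $\delta=3C_F-\beta_0-b$, the exponent is
\begin{equation}
\begin{aligned}
{\cal E}&=\int_0^{L_i}\!\rd t\;a_s(\mu_ke^{t/2})\,[4\Delta(L_i-t)+\delta]\\
&=e_1\bar a-\beta_0e_2\bar a^2+\dots\,.
\end{aligned}
\end{equation}
Setting $\lambda=\ep L_i$ and $u=1-e^{-\lambda}$, its coefficients are
\begin{equation*}
e_1=\frac{4\Delta(\lambda-u)}{\ep^2}+\frac{\delta\,u}{\ep}\,,\quad e_2=\frac{\Delta(2\lambda-2u-u^2)}{\ep^3}\,.
\end{equation*}
The integrand is a total derivative, $F_i=-(1-\theta\ep)\,\rd(\Psi U)/\rd\ln z$, if $\Psi(\bar a)$ satisfies $(\ep+\beta_0\bar a)\Psi'+\gamma\Psi=e^{\cal E}$. To the required order, a solution is
\begin{equation}
\Psi=\frac{e^{e_1\bar a}}{\bar\gamma}\bigg\{1-\beta_0\bigg[e_2\bar a^2+\Big(\bar a-\frac{\ep}{\bar\gamma}\Big)\frac{e_1-2\ep e_2}{\bar\gamma}\bigg]\bigg\}\,,
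\end{equation}
where $\bar\gamma=\gamma+\ep e_1$.

The upper limit $z=z_0$ is finite for $\ep\to0$ and contributes $-F_i\,(1+\beta_0a_sL/2)/(\bar a\gamma)$. At the lower limit $\bar a$ vanishes for $\ep<0$. With $h_i=1/(4\Delta L_i)$, $y_i=4\Delta a_sL_i^2$ and $\varphi=\lambda/u$, this limit contributes
\begin{multline}\label{lower}
-h_i\varphi\,\Big\{1+h_i\big[(\delta+\tfrac12\beta_0-4\theta\Delta)\lambda+b\,\varphi\big]\Big\}\\
\times\sum_{n=0}^\infty\frac{(y_i/\lambda)^n}{n!}\Big\{1-h_i\big[nb+\tfrac12n(n-1)\beta_0\big]\Big\}\,.
\end{multline}
The first line is $(1-\theta\ep)\Psi(0)$ and the second is $U$ at $\bar a=0$.

So far only the diagonal PDF renormalization factors $Z_{ii}$ have been divided out. The remaining counterterm is the Compton cross section times $Z_{ci}/Z_{ii}$, a ratio which consists purely of poles in the $\overline{\rm MS}$ scheme. We therefore keep the $\lambda^0$ term of (\ref{lower}). To extract it, we use $\varphi^2=(1+\lambda)\varphi-\lambda\varphi'$ and
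\begin{equation}
\varphi=\frac{\lambda}{1-e^{-\lambda}}=\sum_{n=0}^\infty\varphi_n\lambda^n\,,\qquad\varphi_{-1}=0\,.
\end{equation}
The $(-1)^nn!\,\varphi_n$ are the Bernoulli numbers, whose role in this context was discovered by Vogt \cite{Vogt}. Expressing $L_i$ through $L$ turns $b$ into $v_i$, and the sum of the two limits becomes
\begin{multline}\label{B}
{\cal B}(v)=h\,e^{-3y/2}\Big\{1+h\big[v+(v+\hat b)\,y-\tfrac76\beta_0y^2\big]\Big\}\\
-h\sum_{n=0}^\infty\frac{y^n}{n!}\Big\{\varphi_n+h\,(\hat b-4\theta\Delta)\,\varphi_{n-1}\\
-h\big[(2n-1)v+\tfrac12n(n-1)\beta_0\big]\varphi_n\Big\}\,,
\end{multline}
where $h=1/(4\Delta L)$, $y=4\Delta a_sL^2$ and $\hat b=3C_F-\beta_0/2$.

Collecting the beam range, the jet range and the remainder, we obtain our main result,
\begin{multline}\label{result}
\hat\sigma_I=e^E\bigg\{\sum_{i=1}^2\Big[w_i\,{\cal B}(v_i)+\sum_R(c_Rw_i+c_R'w_0)\,{\cal J}_R(v_i)\Big]\\
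+a_s\sum_Rr_R\,e^{-2a_s(\Delta+\rho_R)L^2}\bigg\}\,.
\end{multline}
It holds at every order $a_s^n$, up to terms $a_s^nL^{2n-3}$ and higher powers of $m_X^2$. The process enters only through tree-level quantities.

In Table~\ref{expand}, we give the expansions of ${\cal B}$ and ${\cal J}_R$ needed through N$^3$LO. As an example, the NNLO term for two quarks of different flavor and $N_c=3$ is
\begin{multline}
a_s^2\sum_iw_i\bigg[-\frac{47}3L^3+\Big(\frac{25}3+\frac{\beta_0}2-\frac53\ln\frac{s_i}{p_T^2}\Big)L^2\bigg]\\
+a_s^2\,(8r_{\bar{\bf3}}+4r_{\bf6})\,L^2\,.
\end{multline}
The color of the jet already matters at this order. The factor (\ref{gauss}) changes the coefficient of $w_ia_s^2L^3$ inside the braces of (\ref{result}) from $5/9$ to $-1$.

\begin{table*}[t]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccc}
&$n$&$a_s^nL^{2n-1}$&$a_s^nL^{2n-2}$\\\hline
${\cal B}$&1&$-2$&$\theta$\\
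&2&$\frac{13}3\Delta$&$\theta\Delta-\frac14(21C_F+\beta_0+v)$\\
&3&$-9\Delta^2$&$\Delta\left(\frac{40}3C_F+\frac{43}9\beta_0+\frac94v+\frac29\theta\Delta\right)$\\\hline
${\cal J}_R$&1&$1$&$0$\\
&2&$-4\Delta-\frac23\rho_R$&$3C_F+\frac12(\beta_0+v)$\\
&3&$\quad\frac{26}3\Delta^2+2\Delta\rho_R+\frac25\rho_R^2\quad$&$-\Delta\left(12C_F+\frac{14}3\beta_0+\frac73v\right)-\rho_R\left(2C_F+\beta_0+\frac16v\right)$
\end{tabular}
\caption{Expansion coefficients of (\ref{B}) and (\ref{J}). The rows $n=1,2,3$ first enter at NLO, NNLO and N$^3$LO.\label{expand}}
\end{table*}

Much of the calculation can be tested against results obtained by other methods. The $qg$ channel of inclusive Higgs production has only a beam range. Its normalized threshold cross section is $2C_Fe^{4C_AG(2L)}{\cal B}(b)$, with $\theta=1$, $\mu=m_H$ and $L=-\ln(1-m_H^2/\hat s)$. From Table~\ref{expand}, the coefficient of $(\alpha_s/\pi)^3$ is
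\begin{multline}
-\frac{N_c^2-1}{N_c^3}\bigg[\Big(\frac{587N_c^4}{768}-\frac{77N_c^2}{384}+\frac9{256}\Big)L^5+\Big(\frac{9155N_c^4}{27648}\\
-\frac{7559N_c^2}{13824}+\frac{229}{9216}-n_f\frac{803N_c^3-253N_c}{6912}\Big)L^4\bigg]\,.
\end{multline}
This agrees in every color structure with the N$^3$LO result, Eq.~(2.13) of \cite{Higgs}.

In DIS the beam integrand is valid for all $z\ll1$. Keeping only the jet function and ${\cal S}$, both unrenormalized, our anomalous dimensions give a partonic structure function proportional to
\begin{multline}
r\,\alpha\,e^{4C_i\alpha/\ep^2}-\frac{1-\theta\ep}{\ep}\,\alpha\int_0^1\!\rd x\,\exp\Big[\frac{4\alpha}{\ep^2}(C_c-\Delta x)\\
+\frac\alpha\ep(B_c+3C_Fx)+\frac{\beta_0\alpha^2}{\ep^3}(C_c-\Delta x^2)\Big]\,,
\end{multline}
with $\alpha=a_se^{\ep L}$ and $x=z^{-\ep}$. The one-loop constants are $r=-1$ for $F_2$ and $r=-3/2$ for Higgs exchange. For every $n$, the two highest poles of the $\alpha^n$ term agree with Eqs.~(3.24), (3.26) and (3.28) of \cite{ASV}. This tests both $g\to q$ and $q\to g$ conversion to all orders.

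Neither comparison involves the factor (\ref{gauss}). Its checks are the RG consistency condition and the coherence argument given above, since we know of no analytic NNLO result to compare with. Like the leading-power theorem, (\ref{fact}) and (\ref{refact}) rest on the usual analysis of momentum regions in SCET. We have not evaluated (\ref{result}) numerically, and experience with Higgs production \cite{Higgs} suggests that lower towers will matter at moderate $L$.

What remains open at this power are the corrections to the Compton and annihilation channels themselves, which also involve next-to-soft gluons. On the other hand, the derivation of ${\cal B}$ and ${\cal J}_R$ used only that the boson is massive and colorless. With the appropriate tree-level weights, (\ref{result}) therefore also applies to the quark-quark channels of Higgs production at large $p_T$.

\end{document}
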